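\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\hL}{\widehat L}
\newcommand{\cI}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Can the Logarithm Be Removed from\\ the PAC-Bayes-kl Inequality for Martingales?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The PAC-Bayes-kl inequality bounds $n$ times the binary relative entropy
between empirical and true risk by $\KL(Q\|P)+\log(C/\delta)$. It holds for
bounded martingale losses with Maurer's constant
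$C=\xi(n)\sim\sqrt{\pi n/2}$. Whether the resulting term $\frac12\log n$
is needed has been asked since 2002. We settle the question for
martingales. The optimal constant is at least $\xi(n)/2$ for every $n$ and
$\delta$, and it is asymptotic to $\xi(n)$. More generally, for every
convex comparator, the constant in the generic PAC-Bayes theorem is
optimal up to a factor that depends only on $\delta$. The optimal
penalties in the square-root and quadratic bounds are therefore
$\frac14\log n$ and $\frac18\log n$, up to bounded terms. Our examples
attain a likelihood-ratio envelope by means of a common factor. They do
not decide the special case of fixed hypotheses and i.i.d.\ data.
\end{abstract}

\section{Introduction}

Let $P$ be a prior on a set $\mathcal H$ of hypotheses, and let
$(\mathcal F_t)$ be a filtration. A \emph{model of length $n$} is a
jointly measurable family of $\mathcal F_t$-measurable losses
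$\ell_t(h)\in[0,1]$ such that
\begin{equation}
 \E\{\ell_t(h)\mid\mathcal F_{t-1}\}=L(h),\qquad 1\le t\le n,
 \label{eq:model}
\end{equation}
for a deterministic risk $L(h)$. This covers i.i.d.\ samples as well as
adaptively collected data. Put $\hL(h)=n^{-1}\sum_t\ell_t(h)$, and write
$\hL(Q)$ and $L(Q)$ for averages under a posterior $Q$. Let
\[
 \kl(q,p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p},\qquad
 \kl_+(q,p)=\kl(q,p)\1\{q<p\}.
\]
The PAC-Bayes-kl inequality states that, with probability at least
$1-\delta$,
\begin{equation}
 n\,\kl\{\hL(Q),L(Q)\}\le\KL(Q\|P)+\log(C/\delta)
 \quad\text{for all }Q.
 \label{eq:pbkl}
\end{equation}
Only the one-sided version, with $\kl_+$, is needed to bound the risk from
above.

For i.i.d.\ data, \eqref{eq:pbkl} is due to \citet{LS01}, who sharpened
\citet{McA99}. The best published constant is that of \citet{Mau04}. With
$B_n(k,u)=\binom nk u^k(1-u)^{n-k}$ and $b_n(k)=B_n(k,k/n)$, it is
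\[
 \xi(n)=\sum_{k=0}^nb_n(k)\sim\sqrt{\pi n/2}.
\]
The comparison lemma of \citet{Sel12} carries this constant over to every
model \eqref{eq:model}. For a single hypothesis, however, Chernoff's
inequality gives the one-sided bound with $C=1$. \citet{Lan02} conjectured
that the extra logarithmic term is unnecessary, and \citet{Foo21} report:
\begin{quote}
``Whether this term [\ldots] can be removed has been an open question
since Langford (2002, Problem 6.1.2).''
\end{quote}

Langford posed the question for i.i.d.\ data. We answer it under
\eqref{eq:model}, the only property of the data that the proof of
\eqref{eq:pbkl} requires, and we do so for all bounds of the same type at
once. A \emph{comparator} is a convex lower semicontinuous function
$\Delta:[0,1]^2\to(-\infty,\infty]$ that is finite on $[0,1]\times(0,1)$
and on the diagonal. Both $\kl$ and $\kl_+$ are comparators. Define
\begin{align*}
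 W_\Delta&=\sup_Q\bigl[n\Delta\{\hL(Q),L(Q)\}-\KL(Q\|P)\bigr],\\
 C_\Delta(n,\delta)&=\inf\bigl\{C>0:\
 \Pp\{W_\Delta>\log(C/\delta)\}\le\delta
 \text{ in every model of length }n\bigr\},
\end{align*}
where $Q$ ranges over posteriors with $\KL(Q\|P)<\infty$ and $\Pp$ is
outer probability if necessary. The generic PAC-Bayes theorem
\citep{Ger09,Beg16}, in the martingale form recalled in
Proposition~\ref{prop:generic}, gives
\begin{equation}
 C_\Delta(n,\delta)\le\cI_\Delta(n):=\sup_{0\le p\le1}I_\Delta(n,p),
 \qquad
 I_\Delta(n,p)=\sum_{k=0}^nB_n(k,p)e^{n\Delta(k/n,p)},
 \label{eq:generic}
\end{equation}
with $0\cdot\infty=0$. In particular $\cI_\kl(n)=\xi(n)$.

Theorem~\ref{thm:kl} shows that, for every $\delta\in(0,1)$,
\[
 C_{\kl_+}(n,\delta)\sim C_\kl(n,\delta)\sim\sqrt{\pi n/2}.
\]
Thus the logarithm cannot be removed, and even Maurer's leading constant
is exact. Theorem~\ref{thm:general} shows that
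\[
 c_\delta\,\cI_\Delta(n)\le C_\Delta(n,\delta)\le\cI_\Delta(n)
\]
for all $n$ and all comparators. Table~\ref{tab} lists the consequences
for four standard bounds. The square-root bound \citep{McA99} and the
quadratic bound \citep{Thi17,Riv19} are usually derived from
\eqref{eq:pbkl} and inherit its $\frac12\log n$. The table shows exactly
how far that coefficient can be lowered.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Bound & $\Delta(q,p)$ & $\log C_\Delta(n,\delta)$\\
\midrule
kl & $\kl(q,p)$ or $\kl_+(q,p)$ & $\frac12\log(\pi n/2)+o(1)$\\[2pt]
Square-root & $\Delta_{\rm s}=2(p-q)_+^2$ & $\frac14\log n+O(1)$\\[2pt]
Quadratic & $\Delta_{\rm q}=(p-q)_+^2/(2p)$ & $\frac18\log n+O(1)$\\[2pt]
Catoni, fixed $\beta$ & $-\beta q-\log(1-p+pe^{-\beta})$ & $O(1)$\\
\bottomrule
\end{tabular}
\caption{Optimal penalties under \eqref{eq:model} for fixed $\delta$. We
set $\Delta_{\rm q}(q,0)=0$.}
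\label{tab}
\end{table}

The closest earlier lower bounds concern the method of proof.
\citet{Mau04} showed that the exponential moment $\xi(n)$ has order
$\sqrt n$, and \citet{Foo21} bounded what any comparator can achieve within
the generic theorem. Neither result says whether a smaller constant would
make \eqref{eq:pbkl} false. On the upper side, the dependence on $n$ can be
reduced or removed by fixing a temperature in advance \citep{Cat07} or by
multiplying $\KL(Q\|P)$ by a constant larger than one; see the discussion in
\citet{Mau04}. The betting argument of \citet{Jan23} again pays
$\frac12\log n$. We know of no previous lower bound on
$C_\kl(n,\delta)$ that grows with $n$.

Our method comes from work of \citet{Lei26} on the Benjamini-Hochberg
procedure. There, a common factor multiplies the null tail frequency by a
likelihood ratio that depends on the cutoff. A designed block of non-nulls
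steers the cutoff to the maximizer, so that the upper envelope of the
likelihood ratios is attained. In our problem $I_\Delta(n,p)$ is the total
mass of such an envelope, namely a weighted sum of the type studied by
\citet{Sht87}. We have no non-nulls with which to steer. Instead, the
loading of each hypothesis on the factor depends on its own past
performance. Attaining a union bound by making tail events disjoint goes
back at least to \citet{Hom83}. Here it has to be done without violating
\eqref{eq:model}, and for this we use a martingale similar to the
posterior in the feedback scheme of \citet{Hor63}.

The data in our examples can be taken i.i.d., but the losses are allowed to
depend on earlier data. We therefore do not settle Langford's problem in its
original form, where $\ell_t(h)=\ell(h,Z_t)$ for a fixed function $\ell$.
We do show that any improvement there must use more than \eqref{eq:model}.

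\section{Lower bound for the kl inequality}

\subsection{Main result}

\begin{theorem}\label{thm:kl}
Let $\delta\in(0,1)$.
\begin{enumerate}
\item[(a)] For every $n\ge1$,
$\ \xi(n)/2\le C_{\kl_+}(n,\delta)\le C_\kl(n,\delta)\le\xi(n)$.
\item[(b)] As $n\to\infty$, both $C_{\kl_+}(n,\delta)$ and
$C_\kl(n,\delta)$ are asymptotic to $\sqrt{\pi n/2}$.
\end{enumerate}
\end{theorem}

The examples for the theorem have risk close to one. The following
proposition shows that the full $\frac12\log n$ is also needed at any fixed
risk, and that without it the inequality can fail with probability tending
to one.

\begin{proposition}\label{prop:fixed}
Fix $p\in(0,1)$. For all large $n$ there is a model with losses in
$\{0,1\}$ and $L\equiv p$ in which, with probability at least $1-1/n$,
\[
 W_{\kl_+}\ge\log\bigl(\sqrt{2n/\pi}\,\arcsin\sqrt p\bigr)-o(1).
\]
The $o(1)$ term is deterministic.
\end{proposition}

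\subsection{Roadmap}

Suppose that the losses, viewed under the prior, are independent
Bernoulli$(p)$ variables. The hypotheses with exactly $k$ errors then
contribute $b_n(k)$ to $\int e^{n\kl}\dd P$, and these contributions add up
to $\xi(n)$. Nevertheless $W_\kl=0$. A posterior that mixes distant values
of $k$ loses in Jensen's inequality, so it can collect the mass of one
likelihood ratio but not of their envelope.

We therefore move the whole mass to a single random value of $k$. During
the first $N$ rounds the hypotheses behave as above and are sorted into
groups by their error counts. During the last $n-N$ rounds each group is
exposed to a common factor. This multiplies its contribution by a mean-one
martingale that we are free to design. We choose these martingales so that,
with probability slightly above $\delta$, one group ends with about
$1/\delta$ times the initial total.

All our lower bounds use the following consequence of the definition:
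\begin{equation}
 \Pp(e^{W_\Delta}\ge T)>\delta\ \text{ in some model}
 \quad\Longrightarrow\quad C_\Delta(n,\delta)\ge\delta T.
 \label{eq:criterion}
\end{equation}

\subsection{Population quantities}

Fix $n$, a comparator $\Delta$, and $p\in(0,1)$. For $u\in(0,1)$ and
$x\in[0,1]$, put
\[
 \Lambda_u(x)=x\frac up+(1-x)\frac{1-u}{1-p},\qquad
 A_u(x)=x\log\frac up+(1-x)\log\frac{1-u}{1-p}.
\]
Thus $\Lambda_u$ is affine, $\Lambda_u(p)=1$, and $\log\Lambda_u=A_u$ on
$\{0,1\}$. Define the weight
\begin{equation}
 g(u)=\exp\Bigl[n\inf_{0\le x\le1}\{\Delta(x,p)-A_u(x)\}\Bigr]>0.
 \label{eq:g}
\end{equation}
The first lemma identifies the generic constant as an envelope.

\begin{lemma}\label{lem:envelope}
The function $g$ is bounded, and
\begin{equation}
 I_\Delta(n,p)=\sum_{k=0}^n\ \sup_{0<u<1}g(u)B_n(k,u).
 \label{eq:envelope}
\end{equation}
If $\Delta=\kl_+$, then $g(u)=1$ for $u<p$.
\end{lemma}

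\begin{proof}
Taking $x=u$ in \eqref{eq:g} and using $A_u(u)=\kl(u,p)\ge0$ gives
$g(u)\le e^{n\Delta(u,p)}$. This is bounded because $\Delta(\cdot,p)$ is
convex and finite on $[0,1]$.

The slope of $A_u$ runs through $\mathbb R$ as $u$ runs through $(0,1)$, and
$A_u+n^{-1}\log g(u)$ is the largest affine minorant of $\Delta(\cdot,p)$
with that slope. A lower semicontinuous convex function is the supremum of
its affine minorants. Hence $e^{n\Delta(x,p)}=\sup_ug(u)e^{nA_u(x)}$. Since
$B_n(k,p)e^{nA_u(k/n)}=B_n(k,u)$, this proves \eqref{eq:envelope}.

Finally, let $u<p$. For $x\le p$ we have
$A_u(x)=\kl(x,p)-\kl(x,u)\le\kl_+(x,p)$, with equality at $x=u$. For
$x\ge p$ we have $A_u(x)\le A_u(p)\le0$, because $A_u$ is decreasing. The
infimum in \eqref{eq:g} is therefore zero.
\end{proof}

\subsection{Construction of the model}

Let $1\le N\le n$. Let $Z_{N+1},\ldots,Z_n$ be independent random variables,
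which form the common factor, and let
$\mathcal G_t=\sigma(Z_s:N<s\le t)$. A sequence $(\Gamma_t)_{N<t\le n}$ is
\emph{admissible for $u$} if each $\Gamma_t$ is $\mathcal G_t$-measurable,
lies between $\Lambda_u(0)$ and $\Lambda_u(1)$, and satisfies
$\E(\Gamma_t\mid\mathcal G_{t-1})=1$. We write
$B_N(J,u)=\sum_{j\in J}B_N(j,u)$.

The next lemma realizes any finite collection of admissible sequences in a
single model.

\begin{lemma}\label{lem:steer}
Let $J_1,\ldots,J_r$ be disjoint nonempty subsets of $\{0,\ldots,N\}$. For
each $i$, let $u_i\in(0,1)$, with $u_i\ne p$ if $N<n$, and let
$(\Gamma_{i,t})$ be admissible for $u_i$. There is a model with losses in
$\{0,1\}$ and $L\equiv p$ in which
\begin{equation}
 e^{W_\Delta}\ge\max_{i}\ g(u_i)\,B_N(J_i,u_i)\prod_{t=N+1}^n\Gamma_{i,t}.
 \label{eq:steer}
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Definition of the losses.}
Let $P$ be uniform on $\mathcal H=[0,1)^n$. Let $V_1,\ldots,V_n$ be i.i.d.\
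uniform on $[0,1)$ and independent of the factor. Let $\mathcal F_t$ be
generated by the $V_s$ and $Z_s$ with $s\le t$. Set
\[
 \ell_t(h)=\1\{(V_t+h_t)\bmod1<\pi_t(h)\}.
\]
For $t\le N$ take $\pi_t(h)=p$, and put $S(h)=\sum_{t\le N}\ell_t(h)$. For
$t>N$ take
\[
 \pi_t(h)=
 \begin{cases}
 \Lambda_{u_i}^{-1}(\Gamma_{i,t}),&S(h)\in J_i,\\
 p,&S(h)\notin J_1\cup\cdots\cup J_r.
 \end{cases}
\]
Admissibility gives $\pi_t(h)\in[0,1]$.

\textbf{Proof of \eqref{eq:model}.}
The variable $V_t$ is independent of $\mathcal F_{t-1}$ and $Z_t$. Hence
$\E\{\ell_t(h)\mid\mathcal F_{t-1}\}=\E\{\pi_t(h)\mid\mathcal F_{t-1}\}$.
For $t\le N$ this is $p$. For $t>N$, the count $S(h)$ is
$\mathcal F_{t-1}$-measurable, and
$\E(\Gamma_{i,t}\mid\mathcal F_{t-1})=1$ because the $V_s$ are independent of
the factor. Since $\Lambda_{u_i}^{-1}$ is affine and maps $1$ to $p$, the
conditional mean is again $p$.

\textbf{Proof of \eqref{eq:steer}.}
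Fix the data and draw $h$ from $P$. The variables $(V_t+h_t)\bmod1$ are then
i.i.d.\ uniform. The first $N$ losses are thus independent Bernoulli$(p)$
variables. Given these, the remaining losses are independent with means
$\pi_t(h)$. As $\Lambda_{u_i}$ is affine,
\[
 M_i:=\int\1\{S(h)\in J_i\}\prod_{t=1}^n\Lambda_{u_i}\{\ell_t(h)\}\dd P(h)
 =B_N(J_i,u_i)\prod_{t=N+1}^n\Gamma_{i,t}>0.
\]
Let $Q_i$ be the posterior whose density is the integrand divided by $M_i$.
The losses are binary, so
\[
 \KL(Q_i\|P)=nA_{u_i}\{\hL(Q_i)\}-\log M_i.
\]
By \eqref{eq:g},
$n\Delta\{\hL(Q_i),p\}-\KL(Q_i\|P)\ge\log g(u_i)+\log M_i$.
\end{proof}

\subsection{Design of the common factor}

We now construct martingales that change slowly, preserve their sum, and
end with almost all of the mass on one coordinate.

\begin{lemma}\label{lem:tournament}
Let $(x_{1,0},\ldots,x_{r,0})$ be a probability vector, let $d,s\ge1$ be
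integers with $r\le2^d$, and let $0<\kappa<1$. Let $Y_1,Y_2,\ldots$ be
independent fair signs. There are predictable
$a_{i,t}\in[-\kappa,\kappa]$ such that
$x_{i,t}=x_{i,t-1}(1+a_{i,t}Y_t)$ is a probability vector for each $t$, and
\[
 \E\bigl(1-\max_ix_{i,ds}\bigr)\le r\,e^{-s\kappa^2/8}.
\]
\end{lemma}

\begin{proof}
Assign distinct words in $\{-1,1\}^d$ to the coordinates, and extend each
word periodically to a sequence $(c_{i,t})_{t\ge1}$. Put
\[
 a_{i,t}=\frac\kappa2\Bigl(c_{i,t}-\sum_lx_{l,t-1}c_{l,t}\Bigr).
\]
By induction, $|a_{i,t}|\le\kappa$, $\sum_ix_{i,t-1}a_{i,t}=0$, and
$(x_{i,t})_i$ is a probability vector.

Fix $i\ne l$. Apply Lemma~\ref{lem:aux}(c) to the parameters
$(1+a_{i,t})/2$ and $(1+a_{l,t})/2$. It gives
\[
 \E\Bigl\{\sqrt{(1+a_{i,t}Y_t)(1+a_{l,t}Y_t)}\Bigm|Y_1,\ldots,Y_{t-1}\Bigr\}
 \le\sqrt{1-(a_{i,t}-a_{l,t})^2/4}.
\]
The right side never exceeds one. At least once in each period
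$|a_{i,t}-a_{l,t}|=\kappa$, and then it is at most $e^{-\kappa^2/8}$.
Therefore
\[
 \E\sum_{i\ne l}\sqrt{x_{i,ds}x_{l,ds}}
 \le e^{-s\kappa^2/8}\Bigl(\sum_i\sqrt{x_{i,0}}\Bigr)^2
 \le r\,e^{-s\kappa^2/8}.
\]
It remains to note that every probability vector satisfies
$1-\max_ix_i\le1-\sum_ix_i^2\le\sum_{i\ne l}\sqrt{x_ix_l}$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:kl} and Proposition~\ref{prop:fixed}}

\begin{proof}[Proof of Theorem~\ref{thm:kl}(a)]
The last two inequalities follow from $\kl_+\le\kl$ and \eqref{eq:generic}.
For the first, only the final round is exposed to the factor. We take
$N=n-1$. (If $n=1$, then $N=0$, and Lemma~\ref{lem:steer} holds with the
same proof, with $S\equiv0$ and $B_0(0,u)=1$.)

Fix $\beta\in(\delta,1)$ and $u_0,\ldots,u_{n-1}\in(0,1)$. Put
\[
 v_j=(1-u_j)B_{n-1}(j,u_j)=\frac{n-j}nB_n(j,u_j),\qquad v=\sum_{j=0}^{n-1}v_j.
\]
Let $Z_n$ be uniform, and choose disjoint events $E_j\in\sigma(Z_n)$ with
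$\Pp(E_j)=\beta v_j/v$. Take $p<1$ so large that $p>u_j$ and
$1-p\le\Pp(E_j)$ for all $j$. Define
\[
 \Gamma_{j,n}=\frac{u_j}p+\Bigl(1-\frac{u_j}p\Bigr)\frac{\1_{E_j}}{\Pp(E_j)}.
\]
This variable has mean one, and
\[
 \Lambda_{u_j}(1)=\frac{u_j}p\le\Gamma_{j,n}
 \le\frac{u_j}p+\frac{p-u_j}{p(1-p)}=\Lambda_{u_j}(0).
\]
It is therefore admissible for $u_j$. Apply Lemma~\ref{lem:steer} with
$J_j=\{j\}$, noting that $g(u_j)=1$ by Lemma~\ref{lem:envelope}. On the event
$\bigcup_jE_j$, which has probability $\beta$,
\[
 e^{W_{\kl_+}}\ge\frac v\beta\,\min_j\frac{1-u_j/p}{1-u_j}.
\]
Use \eqref{eq:criterion}, and let $p\uparrow1$ and then
$\beta\downarrow\delta$. This gives $C_{\kl_+}(n,\delta)\ge v$. Finally let
$u_j\to j/n$. Because $b_n(j)=b_n(n-j)$,
\[
 v\longrightarrow\sum_{j=0}^n\frac{n-j}n\,b_n(j)=\frac{\xi(n)}2.\qedhere
\]
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:kl}(b) and Proposition~\ref{prop:fixed}]
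Fix $p\in(0,1)$ and take $n$ large. Put
\[
 \kappa=n^{-1/3},\quad d=\lceil\log_2n\rceil,\quad
 s=\lceil24\kappa^{-2}\log n\rceil,\quad m=ds,\quad N=n-m.
\]
Then $m=o(n)$. Let $\mathcal J=\{j\in\mathbb Z:1\le j\le N(p-\kappa)\}$. For
$j\in\mathcal J$ take $J_j=\{j\}$ and $u_j=j/N$. By
Lemma~\ref{lem:aux}(a),
\begin{equation}
 w:=\sum_{j\in\mathcal J}b_N(j)\sim\sqrt{2n/\pi}\,\arcsin\sqrt p.
 \label{eq:w}
\end{equation}

Let $\beta\in(0,1]$. Apply Lemma~\ref{lem:tournament} with coordinates
$\mathcal J\cup\{*\}$, of which there are at most $n$, and with
\[
 x_{j,0}=\beta\,b_N(j)/w,\qquad x_{*,0}=1-\beta.
\]
Take $Z_{N+t}=Y_t$ and $\Gamma_{j,N+t}=1+a_{j,t}Y_t$. Since
$p-u_j\ge\kappa$, we have $\Lambda_{u_j}(1)\le1-\kappa$ and
$\Lambda_{u_j}(0)\ge1+\kappa$. These sequences are thus admissible, and
Lemma~\ref{lem:steer} gives
\begin{equation}
 e^{W_{\kl_+}}\ge\max_{j\in\mathcal J}b_N(j)\frac{x_{j,m}}{x_{j,0}}
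 =\frac w\beta\max_{j\in\mathcal J}x_{j,m}.
 \label{eq:winner}
\end{equation}
By the choice of $s$, we have $\E(1-\max_ix_{i,m})\le n^{-2}$, where the
maximum includes $*$. Markov's inequality shows that some coordinate is at
least $1-1/n$ with probability at least $1-1/n$.

If $\beta=1$, then $x_{*,m}=0$, and Proposition~\ref{prop:fixed} follows from
\eqref{eq:w} and \eqref{eq:winner}.

For the theorem take $\beta=\delta+4/n$. Since $\E x_{*,m}=1-\beta$,
\[
 \Pp(x_{*,m}\ge1-1/n)\le\frac{1-\beta}{1-1/n}\le1-\beta+\frac2n.
\]
Hence $\max_{j\in\mathcal J}x_{j,m}\ge1-1/n$ with probability at least
$\beta-3/n>\delta$. By \eqref{eq:criterion}, \eqref{eq:w} and
\eqref{eq:winner},
\[
 \liminf_{n\to\infty}\frac{C_{\kl_+}(n,\delta)}{\sqrt n}
 \ge\sqrt{2/\pi}\,\arcsin\sqrt p.
\]
The right side tends to $\sqrt{\pi/2}$ as $p\uparrow1$. Part (a) and
Lemma~\ref{lem:aux}(a) supply the matching upper bound.
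\end{proof}

\section{Lower bound for general comparators}

\subsection{Main result}

\begin{theorem}\label{thm:general}
For each $\delta\in(0,1)$ there is $c_\delta>0$ such that, for every
$n\ge1$ and every comparator $\Delta$,
\[
 c_\delta\,\cI_\Delta(n)\le C_\Delta(n,\delta)\le\cI_\Delta(n).
\]
\end{theorem}

The comparator may depend on $n$. Proposition~\ref{prop:orders} evaluates
$\cI_\Delta(n)$ for the two middle rows of Table~\ref{tab}, and
$\cI_\Delta(n)=1$ in the last row. We obtain the following.

\begin{corollary}\label{cor}
For fixed $\delta\in(0,1)$,
$\ C_{\Delta_{\rm s}}(n,\delta)\asymp n^{1/4}$ and
$C_{\Delta_{\rm q}}(n,\delta)\asymp n^{1/8}$.
\end{corollary}

\subsection{Roadmap}

For a general comparator, the envelope \eqref{eq:envelope} may be carried by
values of $u$ very close to $p$, and $p$ may itself be close to $0$ or $1$.
Lemma~\ref{lem:tournament} is then too slow. We replace single error counts
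by windows of a few standard deviations, measured on the scale
\[
 \vartheta(u)=\arcsin\sqrt u.
\]
Each window receives its own independent factor, and it bets on that factor
until it reaches a prescribed level. The windows that are too close to $p$ to
reach this level carry only a small part of the envelope.

\subsection{Design of the common factor}

\begin{lemma}\label{lem:gamble}
Let $u,p\in(0,1)$ with $\sigma=|\vartheta(u)-\vartheta(p)|>0$, and let
$m=n-N$. If $1<K\le\frac14e^{m\sigma^2/15}$, there is a factor and a sequence
$(\Gamma_t)$, admissible for $u$, such that
\[
 \Pp\Bigl(\prod_{t=N+1}^n\Gamma_t\ge K\Bigr)\ge\frac1{4K}.
\]
\end{lemma}

\begin{proof}
Replacing $(u,p)$ by $(1-u,1-p)$ changes neither $\sigma$ nor the set
$\{\Lambda_u(0),\Lambda_u(1)\}$. We may thus assume $u<p$. Put
\[
 a=\frac{p-u}p,\qquad b=\min\Bigl\{1,\frac{p-u}{1-p}\Bigr\}.
\]
Let the $Z_t$ be i.i.d.\ with mean one and values in $\{1-a,1+b\}$. Both
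values lie in $[\Lambda_u(1),\Lambda_u(0)]$ and are at most $2$. By
Lemma~\ref{lem:aux}(c), the variance satisfies
\[
 ab=\min\Bigl\{\frac{p-u}p,\frac{(p-u)^2}{p(1-p)}\Bigr\}
 \ge\min\{\sin^2\sigma,\sigma^2\}\ge\frac25\sigma^2.
\]
For $0\le x\le2$,
\[
 \frac{1+x}2-\sqrt x=\frac{(x-1)^2}{2(1+\sqrt x)^2}\ge\frac{(x-1)^2}{12}.
\]
Consequently $\E\sqrt{Z_t}\le1-ab/12\le e^{-\sigma^2/30}$.

Set $\Gamma_t=Z_t$ until the running product first reaches $K$, and
$\Gamma_t=1$ afterwards. This sequence is admissible. Its final product $G$
has mean one and is at most $2K$. On $\{G<K\}$ no stopping has occurred, so
$G\le\sqrt K\prod_t\sqrt{Z_t}$ there. Hence
\[
 1=\E G\le2K\,\Pp(G\ge K)+\sqrt K\,e^{-m\sigma^2/30}
 \le2K\,\Pp(G\ge K)+\frac12.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
The upper bound is Proposition~\ref{prop:generic}. For the lower bound we fix
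$p\in[0,1]$, write $I=I_\Delta(n,p)$, and show that
$C_\Delta(n,\delta)\ge c_\delta I$.

If $p\in\{0,1\}$, a single hypothesis with constant loss $p$ has
$e^{W_\Delta}=I$, so $C_\Delta(n,\delta)\ge\delta I$. Assume now that
$0<p<1$. Adding a constant to $\Delta$ multiplies $C_\Delta$, $I$ and $g$ by
the same number. We may therefore assume that $\sup_ug(u)=1$.
Lemma~\ref{lem:steer}, with $N=n$ and $J_1=\{0,\ldots,n\}$, gives
$e^{W_\Delta}\ge g(u)$ surely. Thus
\begin{equation}
 C_\Delta(n,\delta)\ge\delta.
 \label{eq:trivial}
\end{equation}
It remains to treat $I\ge I_0$, where $I_0>2$ depends only on $\delta$ and is
chosen below. Since \eqref{eq:envelope} gives $I\le n+1$, we then have
$n\ge2$. Take $N=\lceil n/2\rceil$, so that $m=n-N\ge n/3$.

\textbf{Discretizing the envelope.}
For $i\in\mathbb Z$, let
\[
 D_i=\bigl\{u\in(0,1):i\le\sqrt n\{\vartheta(u)-\vartheta(p)\}<i+1\bigr\}.
\]
We consider only nonempty cells. Put $g_i=\sup_{D_i}g\le1$, and choose
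$u_i\in D_i$ with $g(u_i)\ge g_i/2$. By \eqref{eq:envelope} and
Lemma~\ref{lem:aux}(d),
\begin{equation}
 I\le2\sum_ig_i.
 \label{eq:cells}
\end{equation}
Define the windows
\[
 J_i=\bigl\{j\in\{0,\ldots,N\}:
 |\vartheta(j/N)-\vartheta(u_i)|\le2/\sqrt n\bigr\}.
\]
They are disjoint when their indices differ by at least $5$. If
$j\notin J_i$, then $N\kl(j/N,u_i)\ge2$ by Lemma~\ref{lem:aux}(c). Part (b)
of that lemma gives $B_N(J_i,u_i)\ge1-2e^{-2}>1/2$. Hence
\[
 w_i:=g(u_i)B_N(J_i,u_i)\in[g_i/4,1].
\]

\textbf{Selecting the windows.}
Put $A=1+320\log\{1/(1-\delta)\}$ and $T=I/A$. We require $I_0>A$, so that
$T>1$. Call $i$ \emph{usable} if
\[
 |i|\ge2,\qquad g_i\ge i^{-2},\qquad 16\,T\,i^2\le e^{i^2/180}.
\]
The first condition excludes at most three cells. The second excludes total
weight at most $\pi^2/3$. The third excludes $O(1+\sqrt{\log T})$ cells,
because $i^2=O(e^{i^2/360})$. The unusable cells thus contribute at most
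$c_0(1+\sqrt{\log I})$ to $\sum_ig_i$, where $c_0$ is universal.

Choose $I_0$ so large that this is at most $I/4$ whenever $I\ge I_0$. By
\eqref{eq:cells}, the usable cells have $\sum g_i\ge I/4$. The usable
indices in some residue class modulo $5$ therefore form a set $\mathcal U$
with
\begin{equation}
 \sum_{i\in\mathcal U}w_i\ge I/80.
 \label{eq:usable}
\end{equation}

\textbf{Reaching the level $T$.}
For $i\in\mathcal U$, let $K_i=T/w_i>1$ and
$\sigma_i=|\vartheta(u_i)-\vartheta(p)|$. Then
$\sigma_i\ge|i|/(2\sqrt n)$, and so
\[
 K_i\le4Ti^2\le\tfrac14e^{i^2/180}\le\tfrac14e^{m\sigma_i^2/15}.
\]
Apply Lemma~\ref{lem:gamble} for each $i\in\mathcal U$, using independent
factors, and let $Z_t$ be the vector of these factors at time $t$. In the
model of Lemma~\ref{lem:steer}, $e^{W_\Delta}\ge T$ as soon as one of the
products reaches its level $K_i$. By independence and \eqref{eq:usable},
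\[
 \Pp(e^{W_\Delta}\ge T)
 \ge1-\exp\Bigl(-\sum_{i\in\mathcal U}\frac{w_i}{4T}\Bigr)
 \ge1-e^{-A/320}>\delta.
\]
Now \eqref{eq:criterion} gives $C_\Delta(n,\delta)\ge\delta I/A$. Together
with \eqref{eq:trivial}, this proves the theorem with
$c_\delta=\delta/I_0$.
\end{proof}

\section{Upper bounds}

\subsection{Preliminaries}

The following result is known. It combines the generic theorem of
\citet{Ger09} and \citet{Beg16} with the comparison lemmas of \citet{Mau04}
and \citet{Sel12}. We include the short proof.

\begin{proposition}\label{prop:generic}
For every comparator, $C_\Delta(n,\delta)\le\cI_\Delta(n)$.
\end{proposition}

\begin{proof}
Jensen's inequality and the Donsker-Varadhan formula give
\[
 e^{W_\Delta}\le\int e^{n\Delta\{\hL(h),L(h)\}}\dd P(h).
\]
Fix $h$ with $p=L(h)\in(0,1)$. The function
$F(x)=\exp\{n\Delta(n^{-1}\sum_tx_t,p)\}$ is convex on $[0,1]^n$. It is
therefore at most its multilinear interpolation $\widetilde F$ from
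$\{0,1\}^n$. Repeated use of \eqref{eq:model} gives
\[
 \E\widetilde F\{\ell_1(h),\ldots,\ell_n(h)\}
 =\widetilde F(p,\ldots,p)=I_\Delta(n,p).
\]
If $p\in\{0,1\}$, the losses are almost surely constant, and the integrand
again has mean $I_\Delta(n,p)$. Tonelli's theorem and Markov's inequality
finish the proof.
\end{proof}

\subsection{The square-root and quadratic bounds}

\begin{proposition}\label{prop:orders}
As $n\to\infty$, $\ \cI_{\Delta_{\rm s}}(n)\asymp n^{1/4}$ and
$\cI_{\Delta_{\rm q}}(n)\asymp n^{1/8}$.
\end{proposition}

\begin{proof}
For both comparators $I_\Delta(n,0)=I_\Delta(n,1)=1$, so let $0<p<1$. The
terms of $I_\Delta(n,p)$ with $k\ge np$ add up to at most one. For $k<np$,
write $q=k/n$, $h=p-q$, and $D=\kl(q,p)-\Delta(q,p)$. The $k$th term is then
$b_n(k)e^{-nD}$. We use
\[
 \kl(q,p)=\int_q^p\frac{y-q}{y(1-y)}\dd y.
\]
By Lemma~\ref{lem:aux}(b), for any fixed $c>0$ the terms with $D\ge c\Delta$
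contribute $O(1)$, uniformly in $n$ and $p$.

\textbf{The square-root bound.}
Put $b=q-1/2$. Then
\begin{equation}
 D=\int_q^p(y-q)\frac{(2y-1)^2}{y(1-y)}\dd y
 \ge16\int_0^hv(v+b)^2\dd v
 =16h^2\Bigl(\frac{h^2}4+\frac{2bh}3+\frac{b^2}2\Bigr).
 \label{eq:Ds}
\end{equation}
Minimizing the last bracket over $b$, and then over $h$, gives
$D\ge\frac49h^4$ and $D\ge\frac89b^2h^2$. If $|b|\ge1/4$, then
$D\ge\Delta_{\rm s}/36$, and these terms contribute $O(1)$. If $|b|<1/4$, then
$b_n(k)=O(n^{-1/2})$ by Lemma~\ref{lem:aux}(a). These terms contribute
\[
 O(n^{-1/2})\sum_{k<np}e^{-4n(p-k/n)^4/9}=O(n^{1/4}).
\]

For the lower bound take $p=1/2$ and $0<h\le n^{-1/4}/4$. The first integral
in \eqref{eq:Ds} gives $D\le11h^4\le1/n$. The number of such $k$ has order
$n^{3/4}$, and each has $b_n(k)\ge(2n)^{-1/2}$.

\textbf{The quadratic bound.}
In this case
\begin{equation}
 D=\int_q^p(y-q)\Bigl(\frac{p-y}{yp}+\frac1{1-y}\Bigr)\dd y
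 \ge\frac{h^3}{6p^2}+\frac{h^2}2.
 \label{eq:Dq}
\end{equation}
If $q\le p/2$ or $p\ge1/2$, then $D\ge\Delta_{\rm q}/6$, and these terms
contribute $O(1)$. The remaining terms have $p<1/2$ and $np/2<k<np$. For
them $np>1$ and $b_n(k)\le(np)^{-1/2}$. By \eqref{eq:Dq}, they contribute at
most a constant times
\[
 \frac{1+\min\{\sqrt n,(np)^{2/3}\}}{\sqrt{np}}
 \le1+\min\{p^{-1/2},(np)^{1/6}\}\le1+n^{1/8}.
\]
The last step uses $\min\{x,y\}\le x^{1/4}y^{3/4}$.

For the lower bound take $p=n^{-1/4}$ and $0<h\le n^{-1/2}$. For large $n$ we
have $p\le1/2$ and $q\ge p/2$. The integral in \eqref{eq:Dq} then gives
$D\le h^3/(3p^2)+h^2\le2/n$. The number of such $k$ has order $\sqrt n$, and
each has $b_n(k)\ge(8np)^{-1/2}=n^{-3/8}/\sqrt8$.
\end{proof}

\section{Discussion}

\citet{Foo21} ask how far PAC-Bayes bounds can be improved before new ideas
or new assumptions become necessary. Theorem~\ref{thm:general} shows that,
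under \eqref{eq:model} alone, no argument can improve the generic theorem by
more than a bounded additive term, whatever the comparator.
Theorem~\ref{thm:kl} shows that for the kl bound even a bounded gain is
impossible in the limit. In particular, for large $n$ no choice of
comparator in the generic theorem can yield Langford's inequality for all
samples and posteriors, since it would then hold for martingales.

Replacing $\log n$ by a function of $\KL(Q\|P)$ does not avoid the penalty.
In Proposition~\ref{prop:fixed} with $p=1/2$, the violating posterior
satisfies $\KL(Q\|P)\le n\,\kl_+\{\hL(Q),1/2\}\le n\log2$. Suppose that $f$ is
nondecreasing and that $n\,\kl_+\le\KL+f(\KL)$ holds for all $Q$, with a fixed
positive probability, in every model. Then
$f(x)\ge\frac12\log x-O(1)$ as $x\to\infty$.

The examples need little adaptivity. Each hypothesis, taken alone, has
i.i.d.\ Bernoulli losses. The proof of Theorem~\ref{thm:kl}(a) lets only the
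last round depend on the past, and the proof of
Proposition~\ref{prop:fixed} does so for $O(n^{2/3}\log^2n)$ rounds. This
adaptivity is unavailable for fixed hypotheses and i.i.d.\ data. The optimal
constant in that setting is not determined here.

\appendix

\section{Auxiliary lemma}

We collect the binomial estimates used above. Recall that
$\vartheta(u)=\arcsin\sqrt u$.

\begin{lemma}\label{lem:aux}
\leavevmode
\begin{enumerate}
\item[(a)] For $1\le k\le n-1$,
\[
 \sqrt{\frac n{8k(n-k)}}\le b_n(k)\le\sqrt{\frac n{2\pi k(n-k)}}.
\]
If $p_n\to p\in(0,1]$ with $p_n\le1$, then
$\sum_{0\le k\le np_n}b_n(k)\sim\sqrt{2n/\pi}\,\arcsin\sqrt p$.
\item[(b)] If $S$ is binomial with parameters $(n,p)$ and $X=n\,\kl(S/n,p)$,
then $\Pp(X\ge x)\le2e^{-x}$ for $x>0$. Moreover
$\E e^{\theta X}\le(1+\theta)/(1-\theta)$ for $0<\theta<1$.
\item[(c)] Let $u\in[0,1]$, $p\in(0,1)$, and
$\sigma=|\vartheta(u)-\vartheta(p)|$. Then
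\begin{gather*}
 \sigma^2\le\kl(u,p)\le\frac{(u-p)^2}{p(1-p)},\qquad
 \sin^2\sigma\le|u-p|,\\
 \sqrt{up}+\sqrt{(1-u)(1-p)}\le\sqrt{1-(u-p)^2}.
\end{gather*}
\item[(d)] If $D\subset(0,1)$ is an interval and $\vartheta(D)$ has length at
most $n^{-1/2}$, then $\sum_k\sup_{u\in D}B_n(k,u)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two bounds are standard forms of Stirling's formula
\citep[Problem~5.8]{Gal68}. The upper bound is an asymptotic equality,
uniformly for $k/n\in[\eta,1-\eta]$ with $\eta>0$ fixed. It also shows that
the other terms add up to at most $2+O(\sqrt{\eta n})$. Passing to a Riemann
integral and letting $\eta\downarrow0$, the sum is asymptotic to
\[
 \sqrt{\frac n{2\pi}}\int_0^p\frac{\dd u}{\sqrt{u(1-u)}}
 =\sqrt{\frac{2n}\pi}\,\arcsin\sqrt p.
\]

(b) Apply Chernoff's inequality to each tail, and then use
$\E e^{\theta X}=1+\int_0^\infty\theta e^{\theta x}\Pp(X>x)\dd x$.

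(c) We have $\sqrt{up}+\sqrt{(1-u)(1-p)}=\cos\sigma$. Jensen's inequality
gives $\kl(u,p)\ge-2\log\cos\sigma\ge\sigma^2$, and $\log x\le x-1$ gives the
upper bound on $\kl(u,p)$. Next,
\[
 |u-p|=\sin\sigma\,\sin\{\vartheta(u)+\vartheta(p)\},\qquad
 \sigma\le\vartheta(u)+\vartheta(p)\le\pi-\sigma.
\]
Hence $\sin^2\sigma\le|u-p|\le\sin\sigma$, which yields the other two claims.

(d) By monotone approximation we may take $D=[a,b]$. Then
\[
 \sup_{u\in D}B_n(k,u)\le B_n(k,a)+\int_a^b\{\partial_uB_n(k,u)\}_+\dd u.
\]
The derivatives sum to zero over $k$. With $S$ binomial with parameters
$(n,u)$, the Cauchy-Schwarz inequality gives
\[
 \sum_k\{\partial_uB_n(k,u)\}_+=\frac{\E|S-nu|}{2u(1-u)}
 \le\frac{\sqrt n}{2\sqrt{u(1-u)}}=\sqrt n\,\vartheta'(u).
\]
Integrating over $[a,b]$ completes the proof.
\end{proof}

\end{document}
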